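\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\title{\bf The $R$-Matrix of the Hitchin System\\ from the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dolgushev's $r$-matrix formula for the Hitchin
system in Tyurin parameters. It consists of two applications of the
residue theorem and the evaluation of one residue with six terms.
\end{abstract}

\section{Introduction}

Hitchin systems \cite{Hit} are integrable systems on cotangent bundles of
moduli spaces of vector bundles over a curve $\Si$. To compute with them
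one needs coordinates. For bundles of rank $n$ and degree $ng$, where $g$
is the genus, coordinates are supplied by Tyurin's classification
\cite{Tyu}. A generic such bundle, together with a basis of its sections,
is described by $ng$ points $\ga_a\in\Si$ and $ng$ nonzero row vectors
$\al_a\in\bbC^n$ taken up to scale. The conjugate variables are covectors
$\ka_a\in T^*_{\ga_a}\Si$ and columns $\beta_a\in\bbC^n$ with
\begin{equation}\label{orth}
\al_a\beta_a=0 .
\end{equation}
Modulo the rescalings
$(\al_a,\beta_a)\mapsto(\lambda_a\al_a,\lambda_a^{-1}\beta_a)$, these data
form the symplectic manifold
\[
\cP=T^*[\Si\times\bbP^{n-1}]^{ng},
\]
and the Hitchin system is obtained from it by reduction with respect to
$SL_n(\bbC)$.

Enriquez and Rubtsov \cite{ER} described the rank two system in Tyurin
parameters, and Krichever \cite{Kr} constructed the Lax matrix $L$ in any
rank. Dolgushev \cite{Do}, using a device that he attributes to Levin,
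extended $L$ to $\cP$ by allowing one more pole. He showed that the
Poisson brackets of the extended matrix have $r$-matrix form. His
$r$-matrix is built from what is now called the non-abelian Cauchy kernel
\cite{BNR}. Other descriptions of the moduli space lead to the
$r$-matrices of Enriquez \cite{En}, Felder \cite{Fe} and Abedin \cite{Ab}.

We know of two proofs of Dolgushev's theorem. The original one
characterizes the derivatives of $L$ and the Laurent coefficients of the
kernel by interpolation problems. It then compares the expansions of the
two sides in both spectral variables, and this last step is given as a
sketch. Bertola \cite{Be} derives the formula, together with the bracket
between $L$ and the kernel, by computing the individual Poisson brackets.
He describes his proof as ``elementary but rather complicated''.

The proof in this paper has three steps. Let $F$ and $G$ be entries of
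$L(z)$ and $L(w)$. The kernel attaches to them meromorphic matrix
functions $M$ and $N$ on $\Si$. First, the residue theorem expresses the
gradient of $F$ through the expansions of $M$ and $L$ at the points
$\ga_a$. Second, substitution into the canonical bracket gives
\begin{equation}\label{key}
\{F,G\}=\sum_a\Res_{t=\ga_a}\tr\bigl(L\,[N,M]\bigr)\,dt ,
\end{equation}
and the equality holds for each $a$ separately. Third, the residue theorem
moves the sum to the points $z$ and $w$, where it becomes the $r$-matrix
formula. The kernel is never differentiated with respect to the phase
space variables, no double expansion is needed, and the right hand side
does not have to be known in advance.

The ingredients come from earlier work. Matrix functions with the poles of
$M$, their residue pairing with $L$, and the expansion (\ref{dotL}) of a
variation of $L$ are due to Krichever \cite[Section 2]{Kr}. Our
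construction of the kernel follows \cite{Do,BNR}, and the fact that it
reproduces $L$ is in \cite{BNR,Be}. In genus zero, formulas like
(\ref{key}) are the classical source of $r$-matrices \cite{STS}. What we
add is the use of the reproducing property on a \emph{variation} of $L$,
and the resulting local proof of (\ref{key}). Apart from standard facts
about Riemann surfaces and cotangent bundles, everything we use is proved
below.

Section 2 contains the definitions and the theorem, and Section 3 contains
the proof. In Section 4 we record two by-products, one of which is
Bertola's second bracket. The appendix shows that the genericity condition
holds on an open dense set and constructs $L$.

Throughout, $\Si$ is a smooth compact connected curve of genus $g\ge2$
(the proof also works for $g=1$), and $P\in\Si$ is a fixed point. Near
each point under consideration we fix a local coordinate. We use the same
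letter for a point and its coordinate, and we identify a differential with
its coefficient. The matrix units are $e_{ij}$. We write $L_1=L\otimes1$
and $L_2=1\otimes L$, and $r_{21}$ is $r$ with its tensor factors
exchanged.

\section{The Lax differential and its $r$-matrix}

We call the Tyurin parameters \emph{generic} if the points
$P,\ga_1,\dots,\ga_{ng}$ are distinct and every column $h$ of $n$
holomorphic differentials satisfies
\begin{equation}\label{gen}
\al_a h(\ga_a)=0\ \text{ for all }a\quad\Longrightarrow\quad h=0 .
\end{equation}
This is the nondegeneracy condition of \cite{Do}. Without it, uniqueness
would fail in the next two lemmas. The columns $h$ form a space of
dimension $ng$, so for generic parameters there are unique columns $u_a$
of holomorphic differentials with
\begin{equation}\label{u}
\al_b\,u_a(\ga_b)=\delta_{ab}.
\end{equation}
By Cramer's rule they depend holomorphically on the parameters.

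\begin{lem}\label{lemL}
Generic Tyurin parameters form an open dense set. For such parameters, any
numbers $\ka_a$ and any columns $\beta_a$, there is a unique matrix
differential $L(t)dt$, holomorphic except for at most simple poles at $P$
and the $\ga_a$, such that near $\ga_a$
\begin{equation}\label{L}
L(t)=\frac{\beta_a\al_a}{t-\ga_a}+\La_a(t),\qquad
\al_a\La_a(\ga_a)=\ka_a\al_a ,
\end{equation}
with $\La_a$ regular. Locally on $\Si$, the difference between $L$ and its
polar part is jointly holomorphic in $t$ and the parameters.
\end{lem}

The proof is in the appendix. Note that the lemma does not assume
(\ref{orth}). By uniqueness, $L$ is invariant under the rescalings of
$(\al_a,\beta_a)$. When (\ref{orth}) holds, the differential $\al_aL\,dt$
is regular at $\ga_a$ with value $\al_a\ka_a\,dt$. Hence, with $\ka_a$
regarded as a covector, $L$ is independent of the local coordinates and is
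defined on the generic part of $\cP$. It is called the Krichever Lax
differential.

\begin{lem}\label{lemr}
For generic Tyurin parameters there is a unique matrix $r_{jk}(z,w)dw$, a
meromorphic function of $z$ and a meromorphic differential in $w$, such
that for $z\ne P,\ga_1,\dots,\ga_{ng}$:
\begin{enumerate}
\item its only poles in $w$ are simple poles at $P$ and $z$, with residues
$\delta_{jk}$ and $-\delta_{jk}$ respectively;
\item $\sum_k r_{jk}(z,\ga_a)\al_a^k=0$ for all $a$.
\end{enumerate}
\end{lem}

This lemma is proved in Subsection 3.1. We can now state the theorem.

\begin{teo}[Dolgushev \cite{Do}]\label{main}
At every point of $\cP$ with generic Tyurin parameters, the canonical
Poisson brackets of the Krichever Lax differential are
\begin{equation}\label{YB}
\{L_1(z),L_2(w)\}\,dz\otimes dw=
\bigl([r(z,w),L_1(z)]-[r_{21}(w,z),L_2(w)]\bigr)\,dz\otimes dw,
\end{equation}
where
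\begin{equation}\label{r}
r(z,w)=\sum_{i,j,k}r_{jk}(z,w)\,e_{ij}\otimes e_{ki}.
\end{equation}
\end{teo}

For the passage from (\ref{YB}) to an $r$-matrix on the reduced phase
space, see \cite[Section 2]{Do}.

\section{The proof of the $r$-matrix formula}

Both sides of (\ref{YB}) are meromorphic in $z$ and $w$, so we may assume
that $z$, $w$, $P$ and the $\ga_a$ are all distinct. Let $C$ be the
transposed kernel, $C_{kj}=r_{jk}$. For constant matrices $X$ and $Y$ put
\[
F=\tr XL(z),\quad G=\tr YL(w),\qquad
M(t)=XC(t,z),\quad N(t)=YC(t,w).
\]
By (\ref{r}), the trace of $(1\otimes Y)\,r(z,w)$ over the second factor
is $N(z)$. Likewise, the trace of $(X\otimes1)\,r_{21}(w,z)$ over the
first factor is $M(w)$. Thus (\ref{YB}) says that, for all $X$ and $Y$,
\begin{equation}\label{goal}
\{F,G\}=\tr X[N(z),L(z)]-\tr Y[M(w),L(w)] .
\end{equation}

We compute the bracket in homogeneous coordinates. The space
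$T^*\bbP^{n-1}$ is the symplectic reduction of $T^*(\bbC^n\setminus0)$ by
rescalings at the level $\al\beta=0$. Lemma \ref{lemL} defines $F$ and $G$
as invariant functions of unconstrained $\al_a$ and $\beta_a$. Their
bracket on $\cP$ is therefore the restriction to (\ref{orth}) of
\begin{equation}\label{PB}
\{F,G\}=\sum_a\bigl(F_{\ga_a}G_{\ka_a}+G_{\beta_a}F_{\al_a}\bigr)
-(F\leftrightarrow G).
\end{equation}
Here subscripts denote partial derivatives, $F_{\al_a}$ being a column and
$G_{\beta_a}$ a row.

\subsection{The kernel and its poles in the first argument}

Recall that $\Si\times\Si$ carries a bidifferential $B(x,w)\,dx\,dw$ which
is holomorphic off the diagonal and differs from $(x-w)^{-2}dx\,dw$ by a
holomorphic term near the diagonal \cite[Chapter II]{Fay}. The integral
\[
\omega(z,w)=\int_z^P B(x,w)\,dx
\]
is the usual differential of the third kind in $w$. It depends on the
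path, but locally it is meromorphic in $(z,w)$. Its only singular terms
are $1/(z-w)$ at $w=z$ and $1/(w-P)$ at $w=P$.

\medskip\noindent
{\bf Proof of Lemma \ref{lemr}.} Condition 2 reads $\al_aC(z,\ga_a)=0$.
For fixed $z$, two solutions of conditions 1 and 2 differ by a holomorphic
differential, whose columns vanish by (\ref{gen}). By (\ref{u}), one
solution is
\begin{equation}\label{C}
C(z,w)=\omega(z,w)\,1-\sum_a\omega(z,\ga_a)\,u_a(w)\,\al_a ,
\end{equation}
where all terms use the same path. By uniqueness it does not depend on
that path, so it is a meromorphic function of $z\in\Si$. $\Box$

\medskip
The constant path gives $C(P,w)=0$. Hence (\ref{C}) shows that
\begin{itemize}
\item[$(*)$] $M(t)$ vanishes at $P$ and is holomorphic except for at most
simple poles at $z$ and the $\ga_a$. Its residue at $z$ is $X$, and its
residue at $\ga_a$ is $\mu_a\al_a$ for some column $\mu_a$.
\end{itemize}
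Explicitly, $\mu_a=-Xu_a(z)$. The same holds for $N$, with $w,Y,\nu_a$ in
place of $z,X,\mu_a$. The rest of the proof uses nothing else about the
kernel.

When working near a single point $\ga=\ga_a$, we drop the index $a$ and
write, with $s=t-\ga$,
\begin{align*}
L&=\beta\al\,s^{-1}+\La_0+\La_1s+\dots,\\
M&=\mu\al\,s^{-1}+M_0+M_1s+\dots,\\
N&=\nu\al\,s^{-1}+N_0+N_1s+\dots
\end{align*}

\subsection{The gradient of the Lax differential}

\begin{lem}\label{grad}
For each $a$, the derivatives of $F$ with respect to the $a$-th group of
variables are given by
\begin{equation}\label{dF}
\begin{aligned}
-F_\ka&=\al\mu, &\qquad -F_\ga&=\al M_1\beta-\al\La_1\mu,\\
-F_\beta&=\al M_0, &\qquad -F_\al&=M_0\beta+\ka\mu-\La_0\mu .
\end{aligned}
\end{equation}
The same formulas hold for $G$, with $N,\nu$ in place of $M,\mu$.
\end{lem}

\noindent
{\bf Proof.} Let a dot denote the derivative, at fixed $t$, along an
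arbitrary variation of the parameters. By Lemma \ref{lemL}, $\dot L\,dt$
has poles only at the $\ga_a$ and $P$, and the pole at $P$ is at most
simple. By $(*)$, the differential $\tr(M\dot L)\,dt$ is regular at $P$
and has residue $\tr X\dot L(z)=\dot F$ at $z$. The residue theorem gives
\begin{equation}\label{cauchy}
-\dot F=\sum_a\Res_{t=\ga_a}\tr(M\dot L)\,dt .
\end{equation}
Differentiating the two equations (\ref{L}), we get
\begin{equation}\label{dotL}
\begin{gathered}
\dot L=\dot\ga\,\beta\al\,s^{-2}+(\dot\beta\al+\beta\dot\al)\,s^{-1}
+\dot\La(t),\\
\al\dot\La(\ga)=\dot\ka\,\al+\dot\al\,(\ka-\La_0)-\dot\ga\,\al\La_1 .
\end{gathered}
\end{equation}
By the first line, the $a$-th term of (\ref{cauchy}) equals
\[
\dot\ga\,\al M_1\beta+\al M_0\dot\beta+\dot\al M_0\beta
+\al\dot\La(\ga)\mu .
\]
Substitute the second line into the last summand. The coefficients of
$\dot\ka,\dot\ga,\dot\beta,\dot\al$ are then those in (\ref{dF}). $\Box$

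\subsection{The end of the proof}

From now on we impose (\ref{orth}). By Lemma \ref{grad},
\begin{equation}\label{UV1}
F_\ga G_\ka+G_\beta F_\al=U(M,N)-V(M,N),
\end{equation}
where
\begin{align*}
U(M,N)&=(\al\nu)\,\al M_1\beta+\al N_0M_0\beta+\ka\,\al N_0\mu,\\
V(M,N)&=(\al\nu)\,\al\La_1\mu+\al N_0\La_0\mu .
\end{align*}
On the other hand, the residue of $\tr(LNM)\,dt$ at $\ga$ has six terms.
We list them by the powers of $s$ taken from $L$, $N$ and $M$:
\[
\begin{array}{rl@{\qquad}rl}
(-1,-1,1):&(\al\nu)\,\al M_1\beta, &(1,-1,-1):&(\al\mu)\,\al\La_1\nu,\\[3pt]
(-1,0,0):&\al N_0M_0\beta, &(0,-1,0):&\al M_0\La_0\nu,\\[3pt]
(0,0,-1):&\al\La_0N_0\mu, &(-1,1,-1):&(\al\beta)\,\al N_1\mu .
\end{array}
\]
The left column adds up to $U(M,N)$ because $\al\La_0=\ka\al$. The right
column adds up to $V(N,M)$ because $\al\beta=0$. Thus
\begin{equation}\label{UV2}
\Res_{t=\ga}\tr(LNM)\,dt=U(M,N)+V(N,M).
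\end{equation}
The right hand sides of (\ref{UV1}) and (\ref{UV2}) differ by an
expression symmetric in $M$ and $N$. Antisymmetrizing and summing over
$a$, we obtain from (\ref{PB}) the identity (\ref{key}):
\[
\{F,G\}=\sum_a\Res_{t=\ga_a}\tr\bigl(L\,[N,M]\bigr)\,dt .
\]
By $(*)$, the differential $\tr(L[N,M])\,dt$ is regular at $P$, and its
only other possible poles are simple poles at $z$ and $w$. The residue
theorem now gives
\[
\{F,G\}=-\tr L(z)[N(z),X]-\tr L(w)[Y,M(w)] .
\]
By cyclicity of the trace this is (\ref{goal}). Theorem \ref{main} is
proved. $\Box$

\section{Concluding remarks}

Since (\ref{key}) was proved one point at a time, marked points are easily
included. Let $L$ have further simple poles at fixed points $x_m$, with
residues $S_m$ carrying the Lie--Poisson bracket
$\{\tr XS_m,\tr YS_m\}=\tr S_m[Y,X]$. Then (\ref{cauchy}) acquires the
terms $\tr M(x_m)\dot S_m$. Consequently $\{F,G\}$ acquires the terms
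$\tr S_m[N(x_m),M(x_m)]$. These are the residues of $\tr(L[N,M])\,dt$ at
the $x_m$, so (\ref{YB}) holds with the same $r$.

Lemma \ref{grad} also yields the bracket between $L$ and the kernel, which
was found by Bertola \cite{Be}. In our notation it is
\begin{equation}\label{mixed}
\{C(t,y),G\}=N(y)C(t,y)+C(w,y)N(t)-C(t,y)N(t).
\end{equation}
To see this, fix $y$ different from $w$, $P$ and the $\ga_a$, and let
$f(t)$ be the left hand side minus the right hand side. Then $f(P)=0$, and
the poles at $y$ and $w$ cancel. By Lemma \ref{grad},
$\{\ga,G\}=-\al\nu$ and $\{\al,G\}=-\al N_0$. So if
$C(t,y)=c\,\al\,s^{-1}+C_0+\dots$ near $\ga$, the polar part of
$\{C,G\}+CN$ is $(\{c,G\}+C_0\nu)\,\al\,s^{-1}$. Thus $f$ has at most a
simple pole at each $\ga_a$, with residue equal to a column times $\al_a$.
Since $\al_aC(x,\ga_a)=0$, for a general point $x$ the only residue of
$f(t)C(x,t)\,dt$ is $-f(x)$, at $t=x$. Hence $f=0$, which is
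(\ref{mixed}).

\section*{Appendix. The construction of the Lax differential}

{\bf Proof of Lemma \ref{lemL}.} Condition (\ref{gen}) says that the
determinant of the map $h\mapsto(\al_ah(\ga_a))_a$ is nonzero. This
determinant is a holomorphic section of a line bundle on the connected
manifold $[\Si\times\bbP^{n-1}]^{ng}$. For the first assertion it
therefore suffices to find one point where (\ref{gen}) holds. Choose the
pairs $(\ga_a,\al_a)$ in turn. At each step take a nonzero $h$ that
satisfies the previous equations, and pick the next pair so that
$\al_ah(\ga_a)\ne0$. The dimension of the space of solutions drops by one
each time, so after $ng$ steps it is zero.

The difference of two differentials satisfying (\ref{L}) can have a pole
only at $P$, and only a simple one. By the residue theorem it is
holomorphic, and then its columns vanish by (\ref{gen}). This proves
uniqueness.

For existence, put $A(t)=-\sum_b\omega(\ga_b,t)\,\beta_b\al_b$, with
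$\omega$ as in Subsection 3.1. This differential has the required poles
and residues. Let $A_a$ be the constant term of its expansion at $\ga_a$.
By (\ref{u}),
\[
L(t)=A(t)+\sum_a u_a(t)\,\al_a\,(\ka_a-A_a)
\]
satisfies (\ref{L}). The last assertion of the lemma follows from this
formula, since the $u_a$ and the regular part of $\omega$ are holomorphic
in all their arguments. $\Box$

\end{document}
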